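# A pigeonhole proof of Shelah's theorem on products of interval algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a product of κ nontrivial interval algebras has independence number 2^κ, and that any (2^κ)⁺ of its elements include six that satisfy a fixed Boolean equation. We give a short proof of the full statement, with the same equation and the same order of indices. The proof uses one recursion of length κ⁺ and the pigeonhole principle. It needs no stationary sets and no homogeneous subsequences.

## 1. Introduction

Throughout, κ is an infinite cardinal and λ = (2^κ)⁺. In a linear order, [u,v) denotes {x : u ≤ x < v}. For a linear order I, put I⁺ = I ∪ {−∞,∞}. The *interval algebra* B(I) consists of the finite unions of sets [u,v) ∩ I with u,v ∈ I⁺. It is *nontrivial* if I ≠ ∅.

A subset of a Boolean algebra is *independent* if every product of finitely many distinct members, each possibly complemented, is nonzero. Ind(B) is the supremum of the sizes of the independent subsets of B.

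**Theorem 1** (Shelah [5, Theorem 1.1]). *Let $B=\prod_{\zeta<\kappa}B(I_\zeta)$ be a product of nontrivial interval algebras. Then $\operatorname{Ind}(B)=2^\kappa$. Moreover, for every sequence $(b_\alpha)_{\alpha<\lambda}$ in $B$ there are $\alpha_0<\dots<\alpha_5<\lambda$ such that*

$$b_{\alpha_0}\cdot b_{\alpha_1}\cdot(-b_{\alpha_2})\cdot(-b_{\alpha_3})\cdot b_{\alpha_4}\cdot(-b_{\alpha_5})=0. \tag{1}$$

**Previous work.** Theorem 1 answers Problem 26 of Monk [2]. As reported in [5], the earlier bounds were $2^\kappa\le\operatorname{Ind}(B)\le 2^{2^\kappa}$, and Just and Weese had treated well-ordered $I_\zeta$. Shelah and Soukup [6] gave a partial answer and studied related questions. Rosłanowski and Shelah [3, §4] later presented the theorem again, reformulated within their general framework for cardinal invariants. The detailed comparison below is with [5]; I know of no earlier proof along the present lines.

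Shelah's proof rests on a structure theorem [5, Lemma 1.4]. It gives a subsequence of length λ that is *semi-homogeneous* in every coordinate: each order splits into finitely many pieces, and within each piece the endpoints of any later set lie in a single gap of any earlier one. For a single interval algebra, such subsequences go back to Rubin [4]. Shelah obtains them by thinning a stationary set five times, using Fodor's theorem and a club, and then verifying homogeneity piece by piece. A further argument extracts the six indices.

**What is new.** The contribution here is a proof that dispenses with the structure theorem. We never pass to a large subsequence, cut the orders into homogeneous pieces, or split into cases. We fix an increasing chain of κ⁺ small sets of points in advance. A given set has only κ pairs of endpoints, so some step of the chain separates no new pair. This one step supplies the six indices.

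The argument uses neither coordinates nor the finiteness of the number of intervals in each coordinate. It therefore proves the following more general statement.

**Theorem 2.** *Let $L$ be a linear order. For each $\alpha<\lambda$, let $a_\alpha\subseteq L$ be a union of at most $\kappa$ intervals $[u,v)$ with $u,v\in L$. Then there are $\alpha_0<\dots<\alpha_5<\lambda$ such that*

$$(a_{\alpha_0}\triangle a_{\alpha_3})\cap(a_{\alpha_1}\triangle a_{\alpha_2})\cap(a_{\alpha_4}\triangle a_{\alpha_5})=\emptyset. \tag{2}$$

Three ideas come from [5]: counting order patterns, separating endpoints by a small set of points, and comparing two triples with the same pattern. No result of [5] is used.

## 2. Proof of Theorem 2

We may assume L ≠ ∅. Allowing empty intervals, write

$$a_\alpha=\bigcup_{i<\kappa}\,[s_\alpha(2i),\,s_\alpha(2i+1)),\qquad s_\alpha:\kappa\to L .$$

Membership of x in $a_\alpha$ is determined by the set $\{i: s_\alpha(i)\le x\}$, by a rule that does not depend on α. Hence:

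> (∗) If $x\in a_\alpha\triangle a_\beta$, then for some $i<\kappa$ exactly one of $s_\alpha(i)$ and $s_\beta(i)$ is $\le x$. In particular, $x$ lies in the closed interval between these two points.

For C ⊆ L, write $x\sim_C y$ if $c\le x\Leftrightarrow c\le y$ for every c ∈ C. This is an equivalence relation on L, and its classes are convex.

The *type over C* of a finite tuple $(\beta_0,\dots,\beta_r)$ of ordinals below λ is the list of truth values of the inequalities

$$s_{\beta_m}(i)\le s_{\beta_n}(j)\quad\text{and}\quad c\le s_{\beta_n}(j)\qquad(m,n\le r;\ \ i,j<\kappa;\ \ c\in C).$$

If |C| ≤ κ, there are at most 2^κ types over C.

**Step 1: the chain.** We define $\gamma_\xi<\lambda$ by recursion on ξ < κ⁺. At stage ξ, let

$$C_\xi=\bigcup_{\eta<\xi}\operatorname{ran}s_{\gamma_\eta},$$

a set of size at most κ. For each type over $C_\xi$ that is realized by a strictly increasing triple, choose one such triple as its *representative*. There are at most 2^κ representatives and λ is regular, so we can choose $\gamma_\xi<\lambda$ greater than all their entries.

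**Step 2: the six indices.** For each β < λ, the sets

$$\{(i,j)\in\kappa\times\kappa:\ s_\beta(i)\sim_{C_\xi}s_\beta(j)\}\qquad(\xi<\kappa^+)$$

decrease as ξ grows. They cannot decrease strictly κ⁺ times. So choose ξ(β) < κ⁺ such that the sets at stages ξ(β) and ξ(β)+1 are equal.

Label β by ξ(β) together with the type of β over $C_{\xi(\beta)+1}$. There are at most κ⁺ · 2^κ = 2^κ labels. Since κ⁺ < λ, there are λ ordinals β < λ above all the $\gamma_\xi$. Two of them, $\alpha_4<\alpha_5$, have the same label.

Put $\xi=\xi(\alpha_5)$ and $\alpha_3=\gamma_\xi$. Let $(\alpha_0,\alpha_1,\alpha_2)$ be the representative of the type of $(\alpha_3,\alpha_4,\alpha_5)$ over $C_\xi$. By the choice of $\gamma_\xi$, we have $\alpha_0<\dots<\alpha_5$.

**Step 3: verification.** Write

$$t_m=s_{\alpha_m},\qquad C=C_\xi,\qquad D=C\cup\operatorname{ran}t_3=C_{\xi+1},\qquad D'=C\cup\operatorname{ran}t_0 .$$

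The equality of the labels and the choice of $\xi(\alpha_5)$ give, for all i,j < κ:

- **(a)** $t_4(j)\sim_D t_5(j)$.
- **(b)** If $t_5(i)\sim_C t_5(j)$, then $t_5(i)\sim_D t_5(j)$.

The two triples have the same type over C. This transfers (a) to the first triple and gives, for all i,k < κ:

- **(c)** $t_1(i)\sim_{D'}t_2(i)$ and $t_2(i)\sim_C t_5(i)$.
- **(d)** $t_0(k)\le t_2(i)\iff t_3(k)\le t_5(i)$.

Let $x\in(a_{\alpha_1}\triangle a_{\alpha_2})\cap(a_{\alpha_4}\triangle a_{\alpha_5})$. By (∗), there are i and j such that x lies between $t_1(i)$ and $t_2(i)$, and also between $t_4(j)$ and $t_5(j)$. By (c), (a) and convexity,

$$x\sim_{D'}t_2(i)\qquad\text{and}\qquad x\sim_D t_5(j).$$

Both D and D′ contain C, so

$$t_5(i)\sim_C t_2(i)\sim_C x\sim_C t_5(j).$$

Now (b) gives $t_5(i)\sim_D t_5(j)$, and hence $t_5(i)\sim_D x$. Therefore, for every k < κ,

$$t_0(k)\le x\iff t_0(k)\le t_2(i)\iff t_3(k)\le t_5(i)\iff t_3(k)\le x .$$

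These three equivalences use $x\sim_{D'}t_2(i)$, then (d), then $t_5(i)\sim_D x$. By (∗), $x\notin a_{\alpha_0}\triangle a_{\alpha_3}$. This proves (2). ∎

## 3. Proof of Theorem 1

**The equation and the upper bound.** Take the orders $I_\zeta^+$ to be pairwise disjoint, and let L be their ordered sum. Write each coordinate $b_\alpha(\zeta)$ as a finite union of sets $[u,v)\cap I_\zeta$ with $u,v\in I_\zeta^+$. Let $a_\alpha\subseteq L$ be the union of these intervals [u,v), taken over all ζ < κ. There are at most κ of them, and $a_\alpha\cap I_\zeta=b_\alpha(\zeta)$ for every ζ.

Apply Theorem 2 and intersect (2) with each $I_\zeta$. This gives

$$(b_{\alpha_0}\triangle b_{\alpha_3})\cdot(b_{\alpha_1}\triangle b_{\alpha_2})\cdot(b_{\alpha_4}\triangle b_{\alpha_5})=0 .$$

The left side of (1) lies below this element, so (1) holds. In particular, B has no independent subset of size λ, and Ind(B) ≤ 2^κ.

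**The lower bound.** This is Hausdorff's classical construction [1]. Let K be the set of pairs $(F,\mathcal A)$ with F ⊆ κ finite and $\mathcal A\subseteq\mathcal P(F)$. Then |K| = κ. For Y ⊆ κ, put

$$h_Y=\{(F,\mathcal A)\in K:\ Y\cap F\in\mathcal A\}.$$

Given distinct $Y_1,\dots,Y_n$, choose a finite F on which their traces are distinct. As $\mathcal A$ varies, the point $(F,\mathcal A)$ realizes every pattern of membership in $h_{Y_1},\dots,h_{Y_n}$. So the sets $h_Y$ form an independent family of size 2^κ in $\mathcal P(K)$.

Since the factors of B are nontrivial, the elements of B whose coordinates are all 0 or 1 form a subalgebra isomorphic to $\mathcal P(K)$. Hence Ind(B) ≥ 2^κ. ∎
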